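\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\geomsize}{\mathrm{geomsize}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PSL}{\mathrm{PSL}_2(\bbZ)}
\newcommand{\dH}{d_{\bbH}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the height bound]{A short proof of the height bound for nearly Euclidean Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floyd, Parry and Pilgrim bounded the heights of the cusps fixed by the pullback map of a nearly Euclidean Thurston map. Their bound depends on the size $C$ of a presentation diagram and on one contraction constant, and they showed that no polynomial in $C$ can replace it. We give a short proof of both assertions. The pullback map displaces the points of a vertical ray ending at a fixed cusp by $O(\log C)$, and this estimate controls both the number and the size of the partial quotients of the cusp. The height bound improves to $\exp(O(\log^2C))$ in each Hurwitz class. A family of maps of degree $4$ attains this order.
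\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An orientation-preserving branched covering $F\colon S^2\to S^2$ with $\deg(F)\ge2$ is a \emph{Thurston map} if the forward orbits of its critical values make up a finite set $P_F$. By Thurston's theorem \cite{DH}, such a map with hyperbolic orbifold is equivalent to a rational function exactly when it has no obstructing multicurve. One can decide which case occurs \cite{BBY}. A quantitative question remains: how complicated can an obstruction be, compared with a description of the map? Floyd, Parry and Pilgrim \cite{FPP} gave an answer for \emph{nearly Euclidean Thurston} (NET) maps, those with four postcritical points and only simple critical points. This paper gives a simpler proof of their theorem, with a better bound. We consider only \emph{non-Euclidean} NET maps, meaning that some postcritical point is critical. Their orbifolds are hyperbolic.

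We recall from \cite[Section 3]{pres} how these maps are presented. Let $S^2$ be the pillowcase obtained from $\bbR^2=\bbC$ by identifying $x$ with $\pm x+2\lambda$ for all $\lambda\in\bbZ^2$. Write $\pi$ for the projection and $P=\pi(\bbZ^2)$. A \emph{presentation diagram} $\bD$ consists of an integer matrix $A$ with columns $\lambda_1,\lambda_2$ and $\det A\ge2$, a vector $b\in\{0,\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$, and four oriented green segments, possibly degenerate. These segments lie in the parallelogram spanned by $2\lambda_1$ and $\lambda_2$, and run from points of $A\bbZ^2$ to points of $\bbZ^2$. With $\Psi(x)=Ax+b$, their images under $\pi\circ\Psi^{-1}$ must be disjoint arcs, one starting at each point of $P$. Let $h$ be the homeomorphism which pushes the points of $P$ along these arcs, and let $G\colon S^2\to S^2$ be induced by $\Psi$. The diagram presents the map
\[ F_{\bD}=G\circ h, \]
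of degree $\det A$. It is a NET map when its postcritical set is all of $P$. The size of the diagram is $\geomsize(\bD)=\max\{|\lambda_1|,|\lambda_2|\}$.

Essential nonperipheral simple closed curves in $S^2-P$ are classified by their slopes. To a \emph{cusp} $u\in\bbQ\cup\{\infty\}$ we attach the curve $\gamma_u$ of slope $-1/u$. For a NET map $F=F_\bD$, all components of $F^{-1}(\gamma_u)$ cover $\gamma_u$ with one degree $d(u)\le\deg(F)$ \cite[Theorem 4.1]{CFPP}. Let $c(u)$ count those which are essential and nonperipheral. If $c(u)>0$, they are all isotopic to a single curve $\gamma_{u'}$.

Pulling back complex structures defines a self-map $\sigma_F$ of the Teichm\"uller space $\bbH$ of $(S^2,P)$. Its extension to the cusps \cite{Sel} fixes $u$ exactly when $c(u)>0$ and $u'=u$. The \emph{multiplier} of $u$ is $\delta(u)=c(u)/d(u)$, and $\gamma_u$ is an \emph{obstruction} if $u$ is fixed and $\delta(u)\ge1$. There is at most one obstruction. The \emph{height} of a reduced fraction is $\height(p/q)=\max\{|p|,|q|\}$.

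The \emph{modular group Hurwitz class} $\cH$ of $F$ consists of the maps obtained by composing $F$ on both sides with homeomorphisms of $(S^2,P)$. We let $c(\cH)\in(0,1)$ be an upper bound, depending only on $\cH$, for the hyperbolic derivative of $\sigma_F$ on a universal cocompact set $X\subset\bbH$. This set is specified in Section~\ref{sec:notation}. Here is the main result.

\begin{thm}[Height bound]\label{thm:main}
There is a universal constant $\kappa$ for which the following statements hold.
\begin{enumerate}
\item Let $F=F_\bD$ be a non-Euclidean NET map in the class $\cH$, with $\geomsize(\bD)\le C$. Put
\[ N=\left\lceil \frac{\kappa\log C}{1-c(\cH)}\right\rceil,\qquad H(C)=\left\lfloor C^{\kappa(N+1)}\right\rfloor. \]
The continued fraction expansions of the finite cusps fixed by $\sigma_F$ have length at most $N$. Let $t$ be a fixed cusp, and if $F$ has an obstruction with multiplier $1$, assume that $\gamma_t$ is this obstruction. Then
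\[ \height(t)\le H(C)\le C^{9\cdot19^N}. \]
\item For each $k\ge0$ there is a diagram of size at most $5\cdot4^k$ presenting a non-Euclidean NET map whose obstruction has slope of height at least $4^{k(k-1)}$. These maps lie in one Hurwitz class. In particular, no polynomial in $C$ can serve as $H(C)$, even for obstructions.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{FPP}, where the bound is $(AC)^{9\cdot19^N}$ with a universal constant $A$. As there, the bound depends on $\cH$ through $N$. Only finitely many diagrams have size at most $C$, so the largest of their values of $N$ gives a bound depending on $C$ alone. As in \cite{FPP}, we give no explicit estimate for $c(\cH)$.

Throughout, $\lesssim$ means an inequality up to a universal factor. The two statements of the theorem immediately give the following.

\begin{cor}[Order of growth]
The cusps $t$ in statement 1 satisfy $\log\height(t)\lesssim(1-c(\cH))^{-1}(\log C)^2$, and the exponent $2$ cannot be lowered.
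\end{cor}

Statement 1 comes from two results on continued fractions. In both, $F=F_\bD$ is non-Euclidean, $\geomsize(\bD)\le C$, and $t=[a_0,\dotsc,a_n]$ is either of the two regular continued fraction expansions of a finite fixed cusp. We call a cusp \emph{neutral} if it is fixed and has multiplier $1$.

\begin{thm}[Few partial quotients]\label{thm:few}
We have $n\lesssim(1-c(\cH))^{-1}\log C$.
\end{thm}

\begin{thm}[Small partial quotients]\label{thm:small}
If no cusp other than $t$ is neutral, then $\log(1+|a_k|)\lesssim\log C$ for $0\le k\le n$.
\end{thm}

Both follow from one estimate: $\sigma_F$ moves every point $t+iy$ with $0<y\le1$ a distance $\lesssim\log C$. The ray formed by these points visits $X$ once for each partial quotient. Each visit shortens its image, so there are few visits. Between two visits the ray winds about a cusp. If it wound many times, then $\sigma_F$ would have to commute with a power of the Dehn twist at that cusp, and the cusp would be neutral.

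Theorem~\ref{thm:few} is \cite[Theorem 1.3]{FPP}, and the idea of proving it by loss of length along a geodesic is taken from that paper. The rest of the argument there has two stages. First the displacement of the point $i$ is bounded, using a surjectivity theorem for the slope function, a congruence subgroup of liftable mapping classes, and a distortion estimate drawn from the algorithm for computing slopes. Then intervals free of fixed cusps are constructed, case by case, from an inequality of Parry \cite{Par} and the functional equation for Dehn twists. Their radii shrink like a power of the height, which leads to the exponent $19^N$. Here the Schwarz--Pick lemma replaces the first stage. The second is replaced by Theorem~\ref{thm:small}, which appears to be new and uses the same functional equation without division into cases. We do not recover the surjectivity theorem or the excluded intervals.

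Several other ideas are borrowed. Measuring a point push by the hyperbolic length of its path goes back to Kra \cite{Kra}. The relation between geodesics and continued fractions is classical; see \cite{Ser}. Bartholdi, Dudko and Pilgrim \cite{BDP} weigh contraction in the thick part of moduli space against winding in the cusps in their work on curve attractors. Finally, our examples double a twisting parameter by conjugation, as do the quadratic examples of \cite[Section 8]{FPP} and, earlier, the computations of Bartholdi and Nekrashevych \cite{BN}. We work in degree $4$ because the required relations can then be read off from three curves.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:notation} states the standard facts that we use. Section~\ref{sec:derive} deduces statement 1 of Theorem~\ref{thm:main} from Theorems~\ref{thm:few} and~\ref{thm:small}. Section~\ref{sec:size} proves the displacement estimate, and Sections~\ref{sec:few} and~\ref{sec:small} apply it to prove those two theorems. Section~\ref{sec:example} proves statement 2.

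\section{Notation and standard facts}\label{sec:notation}

Until Section~\ref{sec:example}, we fix a non-Euclidean NET map $F=F_\bD$ with $\geomsize(\bD)\le C$. We write $\sigma=\sigma_F$ and $\Delta=\deg(F)$. Since $\Delta=\det A$, we have $2\le\Delta\le C^2$. In particular $1\lesssim\log C$. All homeomorphisms preserve orientation.

{\bf Teichm\"uller space.} The upper half-plane $\bbH$ carries the metric $|dz|/\Im z$, whose distance satisfies
\begin{equation}\label{eq:cosh}
2\cosh\dH(z,w)=2+\frac{|z-w|^2}{\Im z\,\Im w}.
\end{equation}
For $W\in\mathrm{SL}_2(\bbR)$, it follows that $2\cosh\dH(i,W(i))$ is the sum of the squares of the entries of $W$.

As in \cite[Section 6]{CFPP}, we identify $\bbH$ with the space of complex structures on $S^2$ up to isotopy rel $P$. The point $i$ is the class of the structure $\cJ$ for which $\pi\colon\bbC\to S^2$ is holomorphic. If the identity of $S^2$ is $K$-quasiconformal between two structures, then their classes are at distance at most $\log K$. The cross-ratio of the four points of $P$ defines a holomorphic covering $\bbH\to\bbC-\{0,1\}$. Homeomorphisms of $(S^2,P)$ act on $\bbH$ by elements of $\PSL$.

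{\bf Contraction.} The map $\sigma$ is holomorphic, and some iterate of it strictly decreases distances because the orbifold of $F$ is hyperbolic \cite[Sections 2 and 3]{DH}. So $\sigma$ is not an automorphism of $\bbH$, and the Schwarz--Pick lemma gives $\|d\sigma\|<1$ everywhere. Consequently the \emph{displacement}
\[ \rho(z)=\dH(z,\sigma(z)) \]
is a $2$-Lipschitz function.

Let $X$ be the set of points at distance at most $4$ from the orbit $\PSL\cdot i$. The liftable mapping classes give a subgroup of finite index in $\PSL$ whose elements $g$ satisfy $\sigma g=g'\sigma$ for some $g'\in\PSL$ \cite[Proposition 3.1]{KPS}. The function $\|d\sigma\|$ is invariant under this subgroup, which acts cocompactly on $X$. Hence $\sup_X\|d\sigma\|<1$. Replacing $F$ by another map in $\cH$ composes $\sigma$ on both sides with elements of $\PSL$, so this supremum depends only on $\cH$. We let $c(\cH)\in(0,1)$ be any upper bound for it.

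The choice of $X$ does not matter. Goluzin's inequality (see \cite{Yam}) gives $1-\|d\sigma(z)\|\ge e^{-2\dH(z,w)}(1-\|d\sigma(w)\|)$. So using another universal cocompact set, such as the one in \cite{FPP}, changes only the universal constants.

{\bf Dehn twists.} For a cusp $u$, choose $g\in\PSL$ with $g(\infty)=u$, and define $T_u$ by $g^{-1}T_ug(z)=z+2$. This is the action on $\bbH$ of a Dehn twist about $\gamma_u$, with the same handedness for all $u$. The $d(u)$th power of the twist lifts under $F$ to the product of the twists about the components of $F^{-1}(\gamma_u)$. Twists about inessential or peripheral curves are trivial rel $P$. Therefore \cite[Theorem 7.1]{CFPP}
\begin{equation}\label{eq:twist}
\sigma\circ T_u^{d(u)}=T_{u'}^{c(u)}\circ\sigma,
\end{equation}
where $T_{u'}^{c(u)}$ means the identity if $c(u)=0$. Note that $T_u^{d(u)}=T_{u'}^{c(u)}$ if and only if $u$ is neutral.

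{\bf Horoballs.} Suppose that $u$ is fixed. Then $\hat\sigma=g^{-1}\sigma g$ maps the pair $z$, $z+2d(u)$ to the pair $\hat\sigma(z)$, $\hat\sigma(z)+2c(u)$. Since $\hat\sigma$ does not increase distances, \eqref{eq:cosh} gives $\Im\hat\sigma(z)\ge\delta(u)\Im z$. For finite $u$, the function $\Im g^{-1}(z)$ is a constant multiple of $\Im z/|z-u|^2$. As $\delta(u)\ge1/\Delta$, we obtain
\begin{equation}\label{eq:horo}
\frac{\Im\sigma(z)}{|\sigma(z)-u|^2}\ge\frac1\Delta\cdot\frac{\Im z}{|z-u|^2}.
\end{equation}

We also see that $\sigma$ maps each horoball at the cusp of an obstruction into itself. If there were two such cusps, then every point of the geodesic joining them would be fixed, being the point of tangency of two such horoballs. This contradicts $\|d\sigma\|<1$, so an obstruction is unique.

{\bf Continued fractions.} Let $t=[a_0,\dotsc,a_n]$, with $a_0\in\bbZ$ and positive integers $a_1,\dotsc,a_n$. Its convergents $p_k/q_k$ are defined by
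\[ (p_k,q_k)=a_k(p_{k-1},q_{k-1})+(p_{k-2},q_{k-2}), \]
starting from $(p_{-2},q_{-2})=(0,1)$ and $(p_{-1},q_{-1})=(1,0)$. They are distinct, and the last one is $t$. For $k\ge0$ we have $q_{k-1}\le q_k$ and $|t-p_k/q_k|\le q_k^{-2}$. Also $q_0=1$ and $q_{k+2}\ge2q_k$. With $\epsilon_k=(-1)^{k-1}$, put
\[ g_k=\begin{bmatrix}p_k&\epsilon_kp_{k-1}\\ q_k&\epsilon_kq_{k-1}\end{bmatrix}\in\mathrm{SL}_2(\bbZ),\qquad z_k=g_k(i)\qquad(-1\le k\le n). \]
Thus $z_{-1}=i$. For $0\le k\le n$, put $w_k=t+iq_k^{-2}$.

\begin{lemma}\label{lem:cf}
\begin{enumerate}
\item $z_{k+1}=g_k(i+\epsilon_ka_{k+1})$ for $-1\le k<n$.
\item $\dH(z_k,w_k)\le3$ for $0\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The recursion gives
\[ g_k(i+\epsilon_ka_{k+1})=\frac{ip_k+\epsilon_kp_{k+1}}{iq_k+\epsilon_kq_{k+1}}. \]
Multiplying the numerator and denominator by $\epsilon_ki$ turns this into $z_{k+1}$.

For statement 2, we have $|z_k-p_k/q_k|=q_k^{-1}|iq_k+\epsilon_kq_{k-1}|^{-1}\le q_k^{-2}$, and so $|z_k-w_k|\le3q_k^{-2}$. Moreover $\Im z_k=(q_k^2+q_{k-1}^2)^{-1}\ge\frac12q_k^{-2}$. Now \eqref{eq:cosh} gives $2\cosh\dH(z_k,w_k)\le20<e^3$.
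\end{proof}

\section{From partial quotients to heights}\label{sec:derive}

\begin{proof}[Proof of statement 1 of Theorem~\ref{thm:main}]
Choose $\kappa\ge1$ so large that the conclusions of Theorems~\ref{thm:few} and~\ref{thm:small} give $n\le N$ and $1+|a_k|\le C^\kappa$. The assertion about lengths is then Theorem~\ref{thm:few}.

Let $t$ be as in the statement. Since $\height(\infty)=1$, we may assume that $t=[a_0,\dotsc,a_n]$ is finite. A neutral cusp gives an obstruction with multiplier $1$, and obstructions are unique, so no cusp other than $t$ is neutral. Hence Theorem~\ref{thm:small} applies. By induction, the recursion for the convergents gives $\max\{|p_k|,q_k\}\le\prod_{j\le k}(1+|a_j|)$. Therefore $\height(t)\le C^{\kappa(N+1)}$.

Finally $N\ge\kappa\log\sqrt2>\kappa/3$, so $\kappa(N+1)\le3N(N+1)\le9\cdot19^N$.
\end{proof}

\section{How size controls displacement}\label{sec:size}

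We bound $\rho$ first at $i$ and then along a ray. The first bound is \cite[Theorem 5.4]{FPP}, with a different proof and without its explicit constants.

\begin{prop}[Displacement at $i$]\label{prop:base}
We have $\rho(i)\lesssim\log C$.
\end{prop}

\begin{proof}
The point $\sigma(i)$ is the class of $h^*G^*\cJ$. The dilatation of $G$ is $\|A\|^2/\det A\le C^2$, so $\sigma(i)$ is within $2\log C$ of the class of $h^*\cJ$. It remains to join this class to $i$ by a path of length $\lesssim\log C$.

Let $h_s$ be an isotopy from the identity to $h$ which moves the points of $P$ along their arcs one at a time. The classes of $h_s^*\cJ$ form a path in $\bbH$. It is a lift of the path traced by the cross-ratio of $h_s(P)$ in $\bbC-\{0,1\}$, so the two paths have the same hyperbolic length. We estimate each of the four stages separately.

In one stage the moving point is $\pi(z)$, where $z$ runs along the image $\alpha$ of a green segment under $\Psi^{-1}$. The segment $\alpha$ lies in a $2\times1$ rectangle, so its length is at most $\sqrt5$. Its endpoints lie in $A^{-1}\bbZ^2\subset\Delta^{-1}\bbZ^2$. Let $E\subset\bbC$ be the preimage under $\pi$ of the three resting points, which are endpoints of the other arcs. Then $E$ misses $\alpha$, lies in $\Delta^{-1}\bbZ^2$, and is a union of at most six cosets of $2\bbZ^2$.

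The cross-ratio of $\pi(z)$ and the resting points is a holomorphic map from $\bbC-E$ to $\bbC-\{0,1\}$. Apply the Schwarz--Pick lemma on the disk of radius $\dist(z,E)$ about $z$. It shows that the length of this stage is at most
\[ \int_\alpha\frac{2\,|dz|}{\dist(z,E)}\le\sum_{x\in E_0}\int_\alpha\frac{2\,|dz|}{|z-x|}. \]
Here $E_0$ consists of the points of $E$ within $\sqrt2$ of $\alpha$. Their number is universally bounded.

Each $x\in E$ is at distance at least $\varepsilon=1/(\sqrt5\Delta^2)$ from $\alpha$. Indeed, if the point of $\alpha$ nearest to $x$ is an endpoint, the distance is at least $1/\Delta$. Otherwise it is the altitude of a lattice triangle with base $\alpha$ and area at least $1/(2\Delta^2)$. Measuring arclength $s$ from the nearest point, we get
\[ \int_\alpha\frac{|dz|}{|z-x|}\le\int_{-\sqrt5}^{\sqrt5}\frac{ds}{\max\{|s|,\varepsilon\}}=2+2\log(5\Delta^2)\lesssim\log C. \]
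This proves Proposition~\ref{prop:base}.
\end{proof}

Define $R=\log(4e^{\rho(i)}+3\Delta)$. Then $\rho(i)\le R\lesssim\log C$.

\begin{prop}[Displacement above a fixed cusp]\label{prop:ray}
If $t$ is a finite fixed cusp and $0<y\le1$, then $\rho(t+iy)\le R$.
\end{prop}

\begin{proof}
Put $z=t+iy$ and $w=\sigma(z)$. Inequality \eqref{eq:horo} reads $|w-t|^2\le\Delta y\Im w$. So by \eqref{eq:cosh},
\[ e^{\rho(z)}\le2\cosh\rho(z)=\frac{|w-t|^2+y^2}{y\Im w}\le\Delta+\frac y{\Im w}. \]
To bound the last term, we use $\dH(i,w)\le\rho(i)+\dH(i,z)$. It gives
\[ \frac{1+|w|^2}{\Im w}=2\cosh\dH(i,w)\le e^{\rho(i)}\,\frac{1+t^2+y^2}y\le2e^{\rho(i)}\,\frac{1+t^2}y. \]
Since $1+t^2\le2(1+|w|^2)+2|w-t|^2$, it follows that
\[ \frac{1+t^2}{\Im w}\le4e^{\rho(i)}\,\frac{1+t^2}y+2\Delta y. \]
Hence $y/\Im w\le4e^{\rho(i)}+2\Delta$. This proves Proposition~\ref{prop:ray}.
\end{proof}

\section{Fixed cusps have few partial quotients}\label{sec:few}

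\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $L$ be the length of the vertical segment from $w_0=t+i$ to $w_n$. By Proposition~\ref{prop:ray}, $\sigma$ moves each endpoint at most $R$. So the image of the segment has length at least $L-2R$.

Because $q_{k+2}\ge2q_k$, we have $\dH(w_k,w_{k+2})\ge\log4>1$. The segment therefore contains $\lfloor n/2\rfloor$ disjoint subsegments of length $1$, beginning at $w_0,w_2,w_4,\dotsc$. They lie in $X$ by statement 2 of Lemma~\ref{lem:cf}, so $\sigma$ shortens each of them by at least $1-c(\cH)$. The rest of the segment is not lengthened. Thus
\[ L-2R\le L-(1-c(\cH))\lfloor n/2\rfloor. \]
We conclude that $n\le1+4R/(1-c(\cH))\lesssim(1-c(\cH))^{-1}\log C$.
\end{proof}

\section{Fixed cusps have small partial quotients}\label{sec:small}

The next lemma says that $\sigma$ cannot nearly fix two distant points of a standard horocycle unless its cusp is neutral.

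\begin{lemma}[Bounded winding]\label{lem:wind}
Let $g\in\PSL$, and suppose that $u=g(\infty)$ is not neutral. If $a$ is an integer and $\rho\le r$ at both $g(i)$ and $g(i+a)$, then $|a|\le7\Delta^3e^r$.
\end{lemma}

\begin{proof}
Write $d=d(u)$ and $\hat\sigma=g^{-1}\sigma g$. Let $U,V\in\mathrm{SL}_2(\bbZ)$ be the unipotent matrices representing $g^{-1}T_u^dg$ and $g^{-1}T_{u'}^{c(u)}g$. Then $U(z)=z+2d$, and $\hat\sigma U=V\hat\sigma$ by \eqref{eq:twist}. Since $u$ is not neutral, $U\ne V$.

Choose an integer $m$ with $|a-2dm|\le d$. By \eqref{eq:cosh}, the point $U^m(i)$ is within $\log(2\Delta^2)$ of $i+a$. So $\hat\sigma$ moves it at most $r+2\log(2\Delta^2)$. Its image $\hat\sigma(U^m(i))=V^m(\hat\sigma(i))$ is within $r$ of $V^m(i)$. Hence the matrix $W=U^{-m}V^m$ satisfies
\[ \dH(i,W(i))\le2r+2\log(2\Delta^2), \]
and so its entries have absolute value at most $3\Delta^2e^r$.

On the other hand, unipotence gives $U^m=I+m(U-I)$ and $V^m=I+m(V-I)$. Therefore
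\[ W-I=m\,U^{-m}(V-U), \]
which is $m$ times a nonzero integer matrix. It follows that $|m|\le1+3\Delta^2e^r$. Thus $|a|\le\Delta(2|m|+1)\le7\Delta^3e^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $\rho(z_{-1})=\rho(i)\le R$. For $0\le k\le n$, Proposition~\ref{prop:ray} and statement 2 of Lemma~\ref{lem:cf} give $\rho(z_k)\le\rho(w_k)+6\le R+6$.

Now let $-1\le k<n$. The cusp $g_k(\infty)=p_k/q_k$ differs from $t$, so it is not neutral. Apply Lemma~\ref{lem:wind} to the points $z_k=g_k(i)$ and $z_{k+1}=g_k(i+\epsilon_ka_{k+1})$. We obtain $|a_{k+1}|\le7\Delta^3e^{R+6}$. Since $\Delta\le C^2$ and $R\lesssim\log C$, this proves Theorem~\ref{thm:small}.
\end{proof}

\section{A family of NET maps whose obstructions have large height}\label{sec:example}

This section proves statement 2 of Theorem~\ref{thm:main}. We use the matrices
\[ S=\begin{bmatrix}1&2\\0&1\end{bmatrix},\qquad T=\begin{bmatrix}1&0\\-2&1\end{bmatrix},\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}, \]
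and give the same names to the homeomorphisms of the pillowcase which they induce. Then $S$ and $T$ represent Dehn twists about the horizontal and vertical curves, and $JS=TJ$ and $JT=SJ$. We write $\simeq$ for isotopy rel $P$.

{\bf The maps.} Let $G_0$ be induced by $x\mapsto2x$. Let $\beta$ be the image under $\pi$ of the segment from $(0,0)$ to $(\frac12,\frac12)$, and let $h$ be the push along $\beta$, supported in a small neighborhood of $\beta$. For $m\ge1$, put
\[ f=G_0\circ h,\qquad F_m=S^mJf. \]
The map $F_m$ is presented by the diagram with matrix $2S^mJ$ and $b=0$ whose only nondegenerate green segment runs from $0$ to $(2m-1,1)$. Here $\lambda_1=(4m,2)$ and $\lambda_2=(-2,0)$, so the size is at most $5m$.

The critical values of $F_m$ are the three points of $P$ other than $\pi(0)$, and $F_m$ sends them to $\pi(0)$. The point $\pi(0)$ is critical, because $h$ sends it to the critical point $\pi(\frac12,\frac12)$ of $G_0$. So each $F_m$ is a non-Euclidean NET map. By construction they lie in one Hurwitz class.

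{\bf Three curves.} Let $\ell(x,y)$ be one of the functions $y$, $x$ and $y-x$. The preimage under $G_0$ of the curve $\pi(\{\ell=\frac12\})$ consists of the curves $\pi(\{\ell=\frac14\})$ and $\pi(\{\ell=\frac34\})$, each mapping with degree $2$.

Take $\ell=y$ or $\ell=x$. The first of these two curves bounds a disk containing only one point of $h(P)$, so its preimage under $h$ is peripheral. The second misses $\beta$, so $h$ leaves it unchanged. Lifting Dehn twists as in Section~\ref{sec:notation}, we get
\[ S^2f\simeq fS,\qquad T^2f\simeq fT. \]
Hence $f_*=Jf$ satisfies
\begin{equation}\label{eq:rel}
f_*S\simeq T^2f_*,\qquad f_*T\simeq S^2f_*.
\end{equation}

Now take $\ell=y-x$. Both curves miss $\beta$, so under $f$ the curve of slope $1$ pulls back to two curves of slope $1$, each of degree $2$. The matrix $SJ=\left[\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right]$ fixes the vector $(1,1)$. Therefore the curve of slope $1$ is an obstruction for $F_1$.

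{\bf Growth of the obstructions.} Put $\varphi_m=S^mT^{2m}$. Since $F_m=S^mf_*$, the relations \eqref{eq:rel} give
\[ \varphi_m^{-1}F_m\varphi_m=T^{-2m}f_*S^mT^{2m}\simeq f_*T^{2m}\simeq S^{4m}f_*=F_{4m}. \]
So $\varphi_m^{-1}$ carries an obstruction for $F_m$ to an obstruction for $F_{4m}$. By induction, $F_{4^k}$ has an obstruction with primitive direction vector $(x_k,y_k)$, where $(x_0,y_0)=(1,1)$ and $(x_{k+1},y_{k+1})=-\varphi_m^{-1}(x_k,y_k)$ with $m=4^k$. Explicitly,
\[ x_{k+1}=2my_k-x_k,\qquad y_{k+1}=4mx_{k+1}-y_k. \]
The first three slopes are $1$, $3$ and $365/23$.

If $0<x_k\le y_k$, then $x_{k+1}\ge my_k$, and hence $y_{k+1}\ge(4m-1)x_{k+1}\ge mx_{k+1}$. Thus $0<x_{k+1}\le y_{k+1}$ and $y_{k+1}\ge4^{2k}y_k$. By induction,
\[ \height(y_k/x_k)=y_k\ge4^{k(k-1)}, \]
while the diagram of $F_{4^k}$ has size at most $5\cdot4^k$. This proves statement 2 and completes the proof of Theorem~\ref{thm:main}. \qed

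\end{document}
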